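\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\NC}{\mathsf{NC}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nb}{Nb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Perfect Matching in Graphs of Polylogarithmic Genus is in NC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much of planarity does a deterministic parallel matching algorithm need? The known $\NC$ algorithms for non-bipartite graphs on surfaces rest on counting perfect matchings. Counting costs a factor $4^g$ in genus $g$, so these algorithms stop at $g=O(\log n)$.

We give an algorithm that finds a perfect matching in an $n$-vertex graph, embedded in a surface of genus $g$, in time $O(g\log^2 n)+\log^{O(1)}n$ on $n^{O(1)}$ processors. No exponent depends on $g$, so the problem is in $\NC$ for polylogarithmic genus. All but the last $O(g)$ augmentations are done in $\NC$ for every genus. In place of counting we use the noncommutative rank of a Kasteleyn matrix twisted by the fundamental group of the surface. We show that this rank detects exactly the partitions of the vertex set into edges and noncontractible odd cycles.
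\end{abstract}

\section{Introduction}

For which graphs can a perfect matching be found in $\NC$, that is, deterministically in polylogarithmic time on polynomially many processors? If randomness is allowed, the answer is all graphs \cite{KUW,MVV}. The same is true if quasi-polynomially many processors are allowed \cite{FGT,ST}. Without either concession, two large classes are known. The first is the planar graphs. The bipartite ones were handled in \cite{MN,MV}, and all of them by Anari and Vazirani \cite{AV} and independently by Sankowski \cite{San}. The second is the bipartite graphs, by the recent theorem of Chatterjee, Ghosh, Gurjar, Raj and Thierauf \cite{CGGRT}; see also \cite{KS}.

The planar theorem has been extended several times. Anari and Vazirani \cite{AV} cover bounded genus, and genus $O(\sqrt{\log n})$ when an embedding is supplied. Eppstein and Vazirani \cite{EV} cover graphs that exclude a minor with one crossing. Anari and Vazirani later reduced search to a weighted decision problem on minors of the input \cite{AV2}. Together with the counting algorithm of \cite{MV}, this reaches genus $O(\log n)$, which is the largest range we know of.

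All these algorithms make their decisions by counting. In genus $g$ the number of perfect matchings is a combination of $4^g$ Pfaffians \cite{GL,Tes,CR}, and some such cost seems unavoidable. Under the counting exponential time hypothesis, graphs with $m$ edges, which have genus at most $m$, require time $2^{\Omega(m/\log m)}$ \cite{DHMTW}. So for polylogarithmic genus, counting is presumably not even in polynomial time. We show that search is nevertheless in $\NC$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm which, given an $n$-vertex graph embedded in an orientable surface of genus $g$, finds a perfect matching or reports that none exists, in parallel time $O(g\log^2n)+\log^{O(1)}n$ on $n^{O(1)}$ processors. The constants do not depend on $g$. In particular, the problem is in $\NC$ for $g=\log^{O(1)}n$.
\end{theorem}

Most of the work goes into a statement with no restriction on the genus. Puncture the surface inside one face. Call a set of vertex-disjoint edges and odd cycles a \emph{relaxed matching} if it covers all vertices and none of its cycles is contractible in the punctured surface.

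\begin{theorem}\label{thm:relaxed}
There is an $\NC$ algorithm which, given a graph embedded in an orientable surface of any genus $g$, returns a relaxed matching if there is one. If the graph has a perfect matching, the output has at most $6g$ cycles.
\end{theorem}

In a plane graph, and also in a bipartite graph, relaxed matchings are just perfect matchings. Theorem~\ref{thm:relaxed} is therefore a common generalization of the planar and the bipartite theorem. Its proof uses results of both \cite{AV} and \cite{CGGRT}. Section~\ref{sec:ext} extends both theorems to non-orientable surfaces.

\section{Overview and Technical Ideas}

\subsection{Two kinds of determinant and their defects}

On a surface, Kasteleyn's signs make two perfect matchings agree in sign if they are homologous modulo $2$. Matchings in different homology classes may cancel. One of $4^g$ sign patterns avoids total cancellation, but we do not know which.

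The algorithm of \cite{CGGRT} avoids cancellation by substituting matrices for variables, and so it computes noncommutative rank. Applied to the Tutte matrix, this detects only fractional perfect matchings (see \cite{OS}). An odd set obstructs a perfect matching because a skew-symmetric matrix of odd order is singular, and that fails once the entries do not commute.

\subsection{Letting only the topology be noncommutative}

We attach noncommuting variables to the $2g$ generators of the fundamental group, and not to the edges. Each edge carries the word that records its homotopy class. On a contractible subgraph the words can be removed by a change of basis, so odd sets of this kind remain obstructions. On the other hand, substituting signed permutation matrices produces the Kasteleyn matrix of any finite cover of the graph, with any of its sign patterns. In a suitable cover, every noncontractible odd cycle unwinds into even cycles. Hence the matrix has full noncommutative rank exactly when there is a relaxed matching. A weighted form of this statement gives an $\NC$ algorithm for the minimum weight of a relaxed matching (Section~\ref{sec:oracle}). The cover may be enormous, but it appears only in the analysis.

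Kasteleyn matrices twisted by matrix-valued connections were used by Kenyon \cite{Ken} to study double dimers on bipartite graphs.

\subsection{The remaining steps}

To pass from weights to an actual relaxed matching, we follow the scheme of \cite{AV,San}. We put weights on many even walks, delete the edges that become useless, and shrink blossoms. This needs a duality theorem for relaxed matchings. We obtain one by projecting the canonical dual solution of Cygan, Gabow and Sankowski \cite{CGS} from a cover whose degree is a power of two (Section~\ref{sec:blossoms}).

The cycles of a relaxed matching are disjoint and noncontractible, so all but $O(g)$ of them lie between two annuli. Such a cycle can be paired off with a neighbor inside one annulus, and many pairs can be treated at once. The remaining $O(g)$ vertices are matched one augmenting path at a time. For this we show that a single augmentation is in $\NC$ in any graph (Section~\ref{sec:augment}).

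\section{Preliminaries}

Parallel time means the depth of uniform circuits of bounded fan-in. We write $\oplus$ for symmetric difference and $\delta(S)$ for the set of edges leaving $S$. A graph $F$ is \emph{factor-critical} if $F-v$ has a perfect matching for every vertex $v$. Standard facts of matching theory are taken from \cite{LP}.

\subsection{Surfaces and edge labels}\label{sec:labels}

The input $G$ is simple and, without loss of generality, connected. A rotation system specifies a cellular embedding of $G$ in a surface of genus $g$. Mark one face, remove an open disk from its interior, and call the resulting surface $\Sigma$. A cycle is \emph{trivial} if it is contractible in $\Sigma$, and \emph{essential} otherwise. A subgraph is trivial if all its cycles are. A trivial graph lifts to the universal cover of $\Sigma$, so it is planar, and its perfect matchings can be found in $\NC$ by \cite{AV}.

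Our graphs $H$ arise from $G$ by deleting vertices and edges and by contracting forests. They are drawn in $\Sigma$ and may have loops and parallel edges. A loop counts twice at its vertex, and trivial loops are always discarded. We store $H$ with a \emph{frame}, which is a cellularly embedded supergraph on the same vertex set. Deleted edges stay in the frame. Deleted vertices are absorbed by contracting a spanning forest of the frame rooted at the surviving vertices.

We label edges using a tree--cotree decomposition \cite{Epp}. Take a spanning tree $T$ of the frame, and a spanning tree $T^*$ of its dual that avoids $T$, rooted at the marked face. Label the edges of $T$ by $1$. Direct the $2g$ edges outside $T\cup T^*$ and label them by free generators $z_1,\dots,z_{2g}$. Reversing an edge inverts its label. For $e\in T^*$, the faces below $e$ glue along $T^*$ into a polygon, all of whose sides except $e$ are already labelled. Give $e$ the label that makes the product around this polygon equal to $1$.

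Each label $\lambda(e)$ is a word of length at most $4g$ and can be computed in $\NC$. The frame and its unmarked faces form a deformation retract of $\Sigma$. The labels describe its homotopy equivalence with a bouquet of $2g$ circles, obtained by collapsing the faces along $T^*$ and contracting $T$. So a closed walk is contractible exactly when the product of its labels is $1$. Triviality of a subgraph can thus be tested in $\NC$, by embedding the free group in $\mathrm{SL}_2(\mathbb Z)$ \cite{LZ} and checking fundamental cycles.

\subsection{Relaxed matchings}

\begin{definition}
A \emph{relaxed matching} of $H$ is a set of vertex-disjoint non-loop edges and essential odd cycles that covers $V(H)$. A loop counts as an odd cycle. We identify a relaxed matching with the vector $N$ that is $1$ on its single edges, $1/2$ on its cycles, and $0$ elsewhere. For edge weights $w$, let $\opt(H)$ be the minimum of $w(N)=\sum_e w_eN_e$, or $\infty$ if there is no relaxed matching.
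\end{definition}

For a graph $F$ of odd order put $\beta(F)=(|V(F)|-1)/2$, and write $N(F)$ for the sum of $N$ over the edges of $F$. If $F$ is trivial and $N$ is a relaxed matching of any subgraph of $H$, then
\begin{equation}\label{eq:blossom}
N(F)\le\beta(F).
\end{equation}
Indeed, $F$ contains no whole cycle of $N$, so the restriction of $N$ to $F$ is an average of two matchings. We say that $N$ is \emph{full} on $F$ if equality holds.

For a connected trivial subgraph $F$, the graph $H/F$ is obtained by contracting a spanning tree of $F$ and deleting the other edges of $F$.

\begin{lemma}\label{lem:shrink}
Let $F$ be a trivial factor-critical subgraph of $H$, and let $M_v$ be a perfect matching of $F-v$ for each $v\in V(F)$.
\begin{enumerate}
\item If a relaxed matching of $H$ is full on $F$, then its edges outside $F$ form a relaxed matching of $H/F$.
\item Every relaxed matching of $H/F$ can be extended in $\NC$ to one of $H$, using edges of the $M_v$. If all $M_v$ are full on a subgraph $F'\subseteq F$ of odd order, then so is the extension.
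\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ends in $V(F)$ of edges outside $F$ have total value $1$. Either they consist of one end of a single edge, or exactly one cycle meets $V(F)$, and it does so in one path of $F$. In the second case the other vertices of $F$ are matched inside $F$, so the path has even length. Contracting $F$ then leaves the cycle odd and does not change its homotopy class.

(2) If the contracted vertex is covered by a single edge with end $v\in V(F)$, add $M_v$. Otherwise it lies on a cycle that enters $F$ at $u$ and leaves at $v$. Close the cycle with the even path from $u$ to $v$ in $M_u\oplus M_v$, and match the rest of $F$ by $M_u$. The cycle remains odd and essential. Matching the rest by $M_v$ would work equally well, and the two results average to $(M_u+M_v)/2$ on $F$. By \eqref{eq:blossom}, both are full on $F'$.
\end{proof}

The next lemma replaces counting. It is proved in Section~\ref{sec:oracle}.

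\begin{lemma}\label{lem:oracle}
For integer weights given in unary, $\opt(H)$ can be computed in $\NC$, whatever the genus.
\end{lemma}

By applying it to the weights $(|V(H)|+1)w\pm\mathbf 1_F$, we can also compute the minimum and the maximum of $N(F)$ over all optimal $N$, for any edge set $F$.

\subsection{Dual solutions and augmenting paths}

Edmonds' weighted matching algorithm \cite{Edm}, run on a factor-critical graph, ends by shrinking the whole graph into one blossom. Its final dual solution gives the following known statement; see \cite{Gab,CGS}.

\begin{lemma}\label{lem:critical}
Let $K$ be a loopless factor-critical graph with edge weights $w$. There are numbers $\pi_v$ for $v\in V(K)$, a laminar family $\cL$ of odd proper subsets of $V(K)$ of size at least three, and numbers $y_S>0$ for $S\in\cL$, with these properties.
\begin{enumerate}
\item Every edge $e=uv$ satisfies $w_e\ge\pi_u+\pi_v-\sum_{S\ni u,v}y_S$. It is called \emph{tight} if equality holds.
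\item For every $S\in\cL\cup\{V(K)\}$ and $v\in S$, the graph $K[S]-v$ has a perfect matching of tight edges with $(|S'|-1)/2$ edges inside each $S'\in\cL$ contained in $S$.
\end{enumerate}
\end{lemma}

It follows that every matching $M$ of $K$ with vertex set $Y$ satisfies
\begin{equation}\label{eq:slack}
w(M)\ge\pi(Y)-\sum_{S\in\cL}y_S\lfloor|S\cap Y|/2\rfloor.
\end{equation}
Equality holds exactly when all edges of $M$ are tight and $|M\cap\delta(S)|\le1$ for all $S\in\cL$. By property 2, it holds for every lightest perfect matching of every $K-v$.

We prove the following in Section~\ref{sec:augment}.

\begin{lemma}\label{lem:augment}
Given any $n$-vertex graph and a matching that is not maximum, a matching with one more edge can be found in time $O(\log^2n)$ on $n^{O(1)}$ processors.
\end{lemma}

\subsection{Noncommutative rank}

Let $B_0,\dots,B_k$ be square integer matrices of the same size. The \emph{noncommutative corank} of $B_0+\sum_i z_iB_i$ is the minimum of
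\[
\frac1d\dim\ker\Big(B_0\otimes I_d+\sum_i B_i\otimes Z_i\Big)
\]
over all $d\ge1$ and all rational $d\times d$ matrices $Z_i$. The minimum exists and is an integer \cite{IQS}.

\begin{lemma}[\cite{CGGRT}]\label{lem:ncrank}
The noncommutative corank can be computed in $\NC$.
\end{lemma}

The constant term is not a restriction. It can be given its own variable, whose value may be taken invertible and then normalized to $I_d$.

\section{Main Algorithm}

\subsection{From a relaxed matching to a perfect matching}

\begin{lemma}\label{lem:few}
Suppose $G$ has a perfect matching. Given a relaxed matching of $G$, one with at most $6g$ cycles can be found in $\NC$.
\end{lemma}

\begin{proof}
Let the relaxed matching have $k>6g$ cycles, and let $M_0$ be the set of its single edges. Cut $\Sigma$ along the cycles. No piece is a disk, because the cycles are essential. So every piece has Euler characteristic $\chi\le0$, and these numbers sum to $1-2g$. A piece has at most $2-\chi$ boundary circles, which is at most $3|\chi|$ when $\chi<0$. Hence at most $6g$ cycles border a piece with $\chi<0$. Call the other cycles \emph{plain}.

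Call a piece a \emph{strip} if it borders exactly two cycles. A strip is \emph{good} if its interior vertices and the vertices of its two cycles induce a graph with a perfect matching. Since $M_0$ matches the interior vertices among themselves, this graph has an evident matching that misses only two vertices. So Lemma~\ref{lem:augment} decides whether a strip is good, and finds the perfect matching if it is.

Every plain cycle $C$ borders a good strip. To see this, let $M^*$ be a perfect matching of $G$. The ends of the paths of $M_0\oplus M^*$ are exactly the vertices on the $k$ cycles. Since $C$ is odd, some path $P$ has exactly one end on $C$. Its other end is on another cycle $C'$. The interior of $P$ meets no cycle, so $P$ lies in one piece. This piece has at most two boundary circles, and is therefore a strip. The matching $M_0\oplus P$ covers its interior vertices and one vertex on each of $C$ and $C'$. The rest of the two cycles can be matched along the cycles.

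View the good strips as the edges of a graph on the cycles. This graph has maximum degree at most two and at least $(k-6g)/2$ edges. A maximal matching in it, found by \cite{Lub}, has at least $(k-6g)/6$ edges. Install the perfect matchings of the chosen strips. This removes at least $(k-6g)/3$ cycles, so $O(\log n)$ repetitions suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:relaxed}]
Suppose $G$ has a perfect matching. Take the relaxed matching of Theorem~\ref{thm:relaxed}, and match all but one vertex of each cycle along that cycle. At most $6g$ vertices are left uncovered, so $3g$ applications of Lemma~\ref{lem:augment} finish the job. If no perfect matching has been produced within the time bound, we report that there is none.
\end{proof}

\subsection{Finding a relaxed matching}

Let $H$ have a relaxed matching. We alternate two procedures, \textsc{Preprocess} and \textsc{Reduce}, until the graph is empty. Call a step from $H$ to $H'$ \emph{safe} if $H'$ has a relaxed matching and every relaxed matching of $H'$ can be turned into one of $H$ in $\NC$.

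\begin{lemma}\label{lem:preprocess}
There is a safe $\NC$ step, \textsc{Preprocess}, which does not increase the number of edges and after which $|E|-|V|\ge|E|/6$.
\end{lemma}

We describe it in Section~\ref{sec:preprocess}. For \textsc{Reduce}, let the edges be $e_1,\dots,e_m$. Run the following in parallel for each of the first $c_0m^2$ primes $p$, where $c_0$ is a large enough constant, and return the result with the fewest edges.

\begin{enumerate}
\item Give $e_i$ the weight $w_{e_i}=5^i\bmod p$. Delete every edge that is used by no optimal relaxed matching. Treat each component $J$ of the remaining graph separately.
\item For each $X\subseteq V(J)$ with $|X|\le1$, compute $c_X(v)=\opt(J-X-v)$ for $v\notin X$, and put $c_X(v)=\infty$ for $v\in X$. For each edge $e=uv$ of $J$ put
\[
h_X(e)=w_e+c_X(u)+c_X(v).
\]
\item For each $X$ and each finite value $\tau$ of $h_X$, form the components of the edge set $\{e:h_X(e)\le\tau\}$. Keep a component $F$ if it is trivial and factor-critical, and every optimal relaxed matching of $J$ is full on $F$.
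\item Choose the pair $(X,\tau)$ whose kept components have the most edges, and contract these components.
\end{enumerate}

All of this is in $\NC$ by Lemma~\ref{lem:oracle}, and it is safe by Lemma~\ref{lem:shrink} and the planar algorithm of \cite{AV}. Reading blossoms off the level sets of such a function $h_X$ is an idea of \cite{CGS}. In Section~\ref{sec:progress} we show that it finds enough of them here.

\begin{lemma}\label{lem:progress}
On a preprocessed graph with $m>0$ edges, \textsc{Reduce} removes $\Omega(m/\log m)$ edges.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:relaxed}]
Lemma~\ref{lem:oracle} tells us whether there is a relaxed matching. If there is, Lemmas~\ref{lem:preprocess} and~\ref{lem:progress} empty the graph in $O(\log^2n)$ safe steps. Undoing the steps gives a relaxed matching of $G$. Finally apply Lemma~\ref{lem:few}.
\end{proof}

\subsection{Preprocessing}\label{sec:preprocess}

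\begin{proof}[Proof of Lemma~\ref{lem:preprocess}]
Delete the edges that are used by no relaxed matching. A vertex of degree one now lies in a component that is a single edge. Remove the components that are single edges or cycles, since their relaxed matchings are evident.

In what remains, consider the maximal paths whose inner vertices have degree two; the two ends may coincide. Contract each to length one or two, keeping its parity. The values of a relaxed matching along such a path alternate between $x$ and $1-x$, and cycles through the path keep their parity and homotopy class. So relaxed matchings before and after correspond.

Now all degrees are at least two, and the $n_2$ vertices of degree two are pairwise nonadjacent. Thus $2n_2\le|E|$ and $2|E|\ge3|V|-n_2$, which give $|V|\le5|E|/6$.
\end{proof}

\section{Trivial Blossoms}\label{sec:blossoms}

\subsection{When a relaxed matching exists}

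The first lemma is an instance of the packing theorem of Cornu\'ejols, Hartvigsen and Pulleyblank \cite{CHP}. We include the short proof.

\begin{lemma}\label{lem:tutte}
If $H$ has no relaxed matching, then for some $B\subseteq V(H)$ more than $|B|$ components of $H-B$ are trivial and factor-critical.
\end{lemma}

\begin{proof}
We first show that a nontrivial factor-critical graph has a relaxed matching. Build it from one vertex by adding odd ears. Let $P$ be the first ear that makes it nontrivial, and let $F$ be the graph just before. Contracting $F$ turns $P$ into an essential odd cycle, and the inner vertices of each later ear can be matched along that ear. Lemma~\ref{lem:shrink} now applies.

Take the Gallai--Edmonds decomposition $(D,A,C)$ of $H$. The components of $H[D]$ are factor-critical and have neighbors only in $A$. The set $A$ can be matched into distinct such components, and $H[C]$ has a perfect matching. Suppose the trivial components of $H[D]$ can be matched into $A$. By the Mendelsohn--Dulmage theorem, one matching between $A$ and the components then covers both $A$ and all trivial components. The uncovered components are nontrivial, so we obtain a relaxed matching of $H$, a contradiction. Hence some family of trivial components violates Hall's condition, and we take $B$ to be its neighborhood.
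\end{proof}

\begin{lemma}\label{lem:three}
Let $J$ be a connected graph in which every edge is used by some relaxed matching, and let $ab$ be an edge that is not a loop. For each vertex $v$ there is $X\in\{\emptyset,\{a\},\{b\}\}$ such that $v\notin X$ and $J-X-v$ has a relaxed matching.
\end{lemma}

\begin{proof}
Suppose $X=\emptyset$ fails. Lemma~\ref{lem:tutte}, applied to $J-v$, gives a set $B\ni v$ such that $J-B$ has at least $|B|$ trivial factor-critical components. By \eqref{eq:blossom}, every relaxed matching sends value at least $1$ from each of them to $B$. So there are exactly $|B|$ of them, each sends exactly $1$, and no other edge at $B$ is ever used. By the hypotheses, $B$ is independent and $J-B$ has no other components.

Shrink the components to obtain a connected bipartite graph. The average of all relaxed matchings is a fractional perfect matching of it that is positive on every edge. So every nonempty proper subset of one side has more neighbors than elements. By Hall's theorem, deleting any one vertex from each side leaves a perfect matching. Since the components are factor-critical, $J-u-v$ has a perfect matching for every $u\notin B$. At least one of $a$ and $b$ is outside $B$.
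\end{proof}

\subsection{Duality through a finite cover}\label{sec:cover}

Free groups are residually finite $2$-groups \cite{Iwa}. So there is a homomorphism $\phi$ from the free group onto a finite $2$-group $\Gamma$ that kills the label of no essential cycle of $H$. Define the cover $\widetilde H$ on $V(H)\times\Gamma$ as follows. For each edge $e$ from $u$ to $v$ and each $\gamma\in\Gamma$, it has an edge of weight $w_e$ from $(u,\gamma)$ to $(v,\gamma\phi(\lambda(e)))$. The group $\Gamma$ acts on $\widetilde H$ by left multiplication, and the action on vertices is free.

A connected trivial subgraph lifts to $|\Gamma|$ disjoint copies. An essential cycle lifts to cycles of even length, because the image of its label has even order. Lift an optimal relaxed matching and take the lighter alternating half of each even cycle. This shows:
\begin{equation}\label{eq:lift}
\text{if $\opt(H)<\infty$, then $\widetilde H$ has a perfect matching of weight at most $|\Gamma|\opt(H)$.}
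\end{equation}

\begin{lemma}\label{lem:dual}
Suppose $\opt(H)<\infty$. There are numbers $\pi_v$, a family of connected trivial subgraphs $F$ of odd order, called \emph{blossoms}, and numbers $y_F>0$, with these properties.
\begin{enumerate}
\item Every edge $e=uv$ satisfies $w_e\ge\pi_u+\pi_v-\sum_{F\ni e}y_F$. It is called \emph{tight} if equality holds.
\item The maximal blossoms are vertex-disjoint. For each maximal blossom $F$ and each $v\in V(F)$, the graph $F-v$ has a perfect matching of tight edges that is full on every blossom contained in $F$.
\item $\opt(H)=\pi(V(H))-\sum_Fy_F\beta(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add to $\widetilde H$ a vertex $\rho$, joined to all other vertices by edges of weight $0$. By \eqref{eq:lift}, the resulting graph $K$ is factor-critical. Let $\Gamma$ fix $\rho$, and take $\pi,\cL,y$ from Lemma~\ref{lem:critical}.

\emph{The dual solution is invariant.} By \eqref{eq:slack}, the lightest perfect matching of $K-v$ has weight $c-\pi_v$, where $c$ does not depend on $v$. So $\pi$ is invariant under $\Gamma$. Put $Y_S=\sum_{S'\supseteq S}y_{S'}$, and for $\tau>0$ consider the edges $e=uv$ with $\pi_u+\pi_v-w_e\ge\tau$. Each of them lies inside a set $S\in\cL$ with $Y_S\ge\tau$. Conversely, such a set is connected by tight edges, and these satisfy the inequality. So the components of this edge set span exactly the maximal sets $S$ with $Y_S\ge\tau$. A given $S$ occurs for $\tau\in(Y_S-y_S,Y_S]$. Hence $\cL$ and $y$ are determined by $\pi$ and $w$, and they are invariant too.

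\emph{Removing $\rho$.} For each $S\in\cL$ that contains $\rho$, subtract $y_S/2$ from $\pi_v$ for all $v\in S$, and discard $S$. This preserves invariance and the inequalities. It preserves tightness of the edges that leave no discarded set. These include all edges inside the remaining sets, by laminarity. They also include the edges of the perfect matching $\widetilde M$ of $K-\rho$ given by Lemma~\ref{lem:critical}.

\emph{Projecting.} Let $S$ be a remaining set and let $\gamma\ne1$. By laminarity, $\gamma S$ is equal to $S$ or disjoint from it. Equality is impossible, since all orbits of $\gamma$ have even size and $|S|$ is odd. So $\widetilde H[S]$ projects isomorphically onto a subgraph $F$ of $H$. The cycles of $F$ lift to closed cycles of the same length, so $F$ is trivial. Take one blossom $F$ for each orbit of sets $S$, with $y_F=y_S$, and project $\pi$. If the projections of two maximal sets share a vertex, then one set meets a translate of the other and hence equals it. Properties 1 and 2 now follow from Lemma~\ref{lem:critical}.

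\emph{The value.} Property 1 and \eqref{eq:blossom} give ``$\ge$'' in property 3. For the converse, contract the maximal blossoms of $H$ and keep only the tight edges, obtaining $H'$. Doing the same in $\widetilde H$ gives a $|\Gamma|$-fold cover of $H'$, in which $\widetilde M$ induces a perfect matching. A set $B$ as in Lemma~\ref{lem:tutte} would lift to $|\Gamma||B|$ vertices whose removal leaves more than $|\Gamma||B|$ odd components. So $H'$ has a relaxed matching. By property 2 and Lemma~\ref{lem:shrink}, it extends to a relaxed matching of $H$ that uses only tight edges and is full on every blossom. This one attains the bound.
\end{proof}

Consequently, for every $X\subseteq V(H)$ and every relaxed matching $N$ of $H-X$,
\begin{equation}\label{eq:cs}
w(N)\ge\opt(H)-\pi(X).
\end{equation}
Equality holds exactly when $N$ uses only tight edges and is full on every blossom.

\subsection{Finding many blossoms}\label{sec:progress}

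Call a nonzero vector $\xi\in\{0,\pm1,\pm2\}^{E}$ \emph{alternating} if its support is connected and its entries sum to zero at every vertex. The even walks of \cite{AV} give such vectors. We prove the next lemma in Section~\ref{sec:walks}.

\begin{lemma}\label{lem:walks}
A preprocessed graph with $m>0$ edges has $\Omega(m/\log m)$ alternating vectors with disjoint supports.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
Fix $k=\Omega(m/\log m)$ such vectors. For each of them, $\sum_i5^i\xi_{e_i}$ is a nonzero integer with $O(m)$ prime factors. So for one of the primes tried, $\langle w,\xi\rangle\ne0$ for all $k$ vectors. We show that this prime removes at least $k/3$ edges.

Consider a component $J$ left by step 1. Every edge of $J$ is used by an optimal relaxed matching of $J$. Apply Lemma~\ref{lem:dual} to $J$. By \eqref{eq:cs}, all edges of $J$ are tight. So $w_e-\pi_u-\pi_v$ is negative for the edges $e=uv$ in blossoms, and zero for the others. If one of our vectors is supported in $J$, its support must contain a blossom edge, since otherwise $\langle w,\xi\rangle=0$. Thus each of the $k$ supports contains a deleted edge or a blossom edge. It remains to show that step 4 contracts at least a third as many edges as there are in the blossoms of $J$.

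Let $J'$ be $J$ with its maximal blossoms contracted. Optimal relaxed matchings are full on all blossoms. So by Lemma~\ref{lem:shrink}, every edge of $J'$ is used by a relaxed matching of $J'$. For $X'\subseteq V(J')$, say that a maximal blossom is \emph{visible} if its vertex $f$ is not in $X'$ and $J'-X'-f$ has a relaxed matching. By Lemma~\ref{lem:three}, we can choose $X'$ with $|X'|\le1$ so that the visible blossoms contain a third of all blossom edges. (If $J'$ has a single vertex, take $X'=\emptyset$.) Let $X$ consist of one vertex of $J$ mapped to $X'$, or be empty if $X'$ is.

By \eqref{eq:cs}, every vertex $v$ satisfies
\[
c_X(v)\ge\opt(J)-\pi(X)-\pi_v.
\]
Equality holds if $v$ is in a visible blossom. Indeed, extend a relaxed matching of $J'-X'-f$ by Lemma~\ref{lem:shrink}, and in the removed blossoms add the matchings of Lemma~\ref{lem:dual} that miss $v$ and $X$. The result is full on every blossom.

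Put $\tau_0=2(\opt(J)-\pi(X))$. Then $h_X\ge\tau_0$ on the edges outside blossoms, and $h_X<\tau_0$ on the edges of visible blossoms. Let $\tau$ be the largest value of $h_X$ below $\tau_0$. Each visible blossom is a component of $\{e:h_X(e)\le\tau\}$, and it passes the tests of step 3.
\end{proof}

\section{Other Algorithmic Ingredients}

\subsection{Computing the minimum weight of a relaxed matching}\label{sec:oracle}

The entries of every relaxed matching sum to $|V(H)|/2$. So after adding a constant we may assume $0\le w_e\le W$.

Orient the frame so that on the clockwise boundary walk of each unmarked face, an odd number of steps follow the orientation. This can be done in $\NC$: orient the edges outside $T^*$ arbitrarily, and the directions on $T^*$ are then determined by parities of subtrees. For invertible $d\times d$ matrices $Z=(Z_1,\dots,Z_{2g})$, let $Z_e$ be the value at $Z$ of the label of the oriented edge $e$. Define
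\[
A(x,Z)=\sum_{e=u\to v\in E(H)}x_e\big(E_{uv}\otimes Z_e-E_{vu}\otimes Z_e^{-1}\big),
\]
where the $E_{uv}$ are matrix units and the $x_e$ are commuting variables. Write $A(t,Z)$ for the result of setting $x_e=t^{w_e}$. Let $\ord$ denote the order of vanishing at $t=0$, with $\ord 0=\infty$.

\begin{lemma}\label{lem:sound}
For all $d$ and $Z$, we have $\ord\det A(t,Z)\ge2d\opt(H)$.
\end{lemma}

\begin{proof}
Let $\prod_ex_e^{a_e}$ be a monomial of $\det A(x,Z)$. Each vertex owns $d$ rows and $d$ columns, so $a$ sums to $2d$ at every vertex.

Let $F$ be a connected trivial subgraph of odd order. For $v\in V(F)$, let $P_v$ be the value at $Z$ of the label of a path in $F$ from a fixed root to $v$. Then $Z_e=P_u^{-1}P_v$ for every edge $e=u\to v$ of $F$. Conjugating by the block-diagonal matrix of the $P_v$ turns the contribution of $F$ to $A(x,Z)$ into $A_F\otimes I_d$, where $A_F$ is skew-symmetric of odd order. This contribution has rank at most $2d\beta(F)$. The degree of a determinant $\det(B+sB')$ in $s$ is at most the rank of $B'$, so
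\[
a(F)\le2d\beta(F).
\]

If $\opt(H)<\infty$, Lemma~\ref{lem:dual} now gives
\[
\sum_ew_ea_e\ge2d\,\pi(V(H))-\sum_Fy_Fa(F)\ge2d\opt(H).
\]
Otherwise take $B$ from Lemma~\ref{lem:tutte}. For each of more than $|B|$ components, $a$ sums to at least $2d$ on the edges from that component to $B$. This is impossible, so the determinant is zero.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\opt(H)<\infty$, then $\ord\det A(t,Z)\le2d\opt(H)$ for some $d$ and $Z$.
\end{lemma}

\begin{proof}
Take $\phi$, $\Gamma$ and $\widetilde H$ from Section~\ref{sec:cover}, and let $d=|\Gamma|$. The frame, its orientation and its unmarked faces lift to the corresponding covering surface of $\Sigma$, which is orientable.

We first recall why two perfect matchings $M,M'$ of $\widetilde H$ that are homologous modulo $2$ have the same sign in the Pfaffian of this orientation (compare \cite{CR}). The set $M\oplus M'$ is a union of $b$ disjoint even cycles, and it bounds a subsurface $R$ made of $f$ lifted unmarked faces. Let $R$ have $n_R$ interior vertices and $m_R$ interior edges. Let $a$ of its boundary edges point clockwise with respect to $R$. The product of the two signs is $(-1)^{a+b}$ \cite[Section 8.3]{LP}. Summing the parities of the faces gives $f\equiv m_R+a\pmod2$. Since $R$ is orientable, $n_R-m_R+f=\chi(R)\equiv b\pmod 2$. Finally $n_R$ is even, because $M$ matches the interior vertices among themselves. So $a\equiv b$, and the signs agree.

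Choose signs $\sigma_{i,\gamma}\in\{\pm1\}$. Let $Z_i$ be the signed permutation matrix with entry $\sigma_{i,\gamma}$ in position $(\gamma,\gamma\phi(z_i))$. Then $Z_e^{-1}=Z_e^{\mathsf T}$. So $A(t,Z)$ is the skew-symmetric adjacency matrix of $\widetilde H$, with each edge multiplied by $t^{w_e}$ and by a product of signs. Its Pfaffian is
\[
\sum_M\operatorname{sgn}(M)\,\sigma(M)\,t^{w(M)},
\]
where $M$ ranges over the perfect matchings of $\widetilde H$ and $\sigma(M)$ is a multilinear monomial in the $\sigma_{i,\gamma}$.

The homotopy equivalence of Section~\ref{sec:labels} lifts to one between the covering surface and the Cayley graph of $\Gamma$, whose edges are the pairs $(i,\gamma)$. The product $\sigma(M)\sigma(M')$ records the image of $M\oplus M'$ in the cycle space of this Cayley graph. So if $\sigma(M)$ and $\sigma(M')$ are the same monomial, then $M$ and $M'$ are homologous modulo $2$ and have the same sign.

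Distinct multilinear monomials are linearly independent functions of the signs. Hence for some choice of signs, the terms of the lightest perfect matchings do not cancel. The determinant is the square of the Pfaffian, and \eqref{eq:lift} completes the proof.
\end{proof}

It remains to recover the order of a determinant from ranks. We use a block Toeplitz expansion, as Oki does \cite{Oki}.

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
For $\ell\ge0$, let $k_\ell(Z)$ be the dimension over $\Q$ of the kernel of $A(t,Z)$ on $(\Q[t]/t^\ell)^{d|V(H)|}$. Let $\alpha_1,\alpha_2,\ldots\in\{0,1,\dots,\infty\}$ be the exponents in the Smith form of $A(t,Z)$ over $\Q[[t]]$. Then
\begin{equation}\label{eq:smith}
k_\ell(Z)=\sum_j\min(\alpha_j,\ell),\qquad \ord\det A(t,Z)=\sum_j\alpha_j.
\end{equation}
Put $\kappa(\ell)=\inf_{d,Z}k_\ell(Z)/d$, over invertible $Z$.

The kernel is defined by $\ell|V(H)|$ equations in as many unknown vectors of $\Q^d$, and the coefficients are signed words in the $Z_i^{\pm1}$. Break up each word by introducing, for each letter, a new unknown $q'$ and an equation $q'=Z_iq$ or $Z_iq'=q$. This gives a square linear matrix in the $z_i$ with coefficients of polynomial size. It does not depend on $d$, and its kernel has dimension $k_\ell(Z)$ for every invertible $Z$. Invertible tuples are Zariski dense, so $\kappa(\ell)$ is the noncommutative corank of this matrix. It is therefore an integer, and for polynomially bounded $\ell$ it can be computed in $\NC$ by Lemma~\ref{lem:ncrank}.

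The function $\kappa$ is nondecreasing, $\kappa(0)=0$, and $\kappa(\ell)\le2\opt(H)$ by Lemma~\ref{lem:complete}. Suppose that $\kappa(\ell)=\kappa(\ell+1)$. Each of the two minima is attained on a nonempty Zariski open set for some $d$, and by direct sums for all multiples of that $d$. So one tuple $Z$ attains both. By \eqref{eq:smith}, all its exponents are at most $\ell$. Lemma~\ref{lem:sound} then gives $\kappa(\ell)\ge2\opt(H)$, so equality holds.

If $\opt(H)$ is finite, then $2\opt(H)\le W|V(H)|$, so $\kappa(\ell)=\kappa(\ell+1)$ for some $\ell\le W|V(H)|$. We test all these $\ell$ in parallel. We output $\kappa(\ell)/2$ if one succeeds, and $\infty$ otherwise.
\end{proof}

\subsection{Many disjoint alternating vectors}\label{sec:walks}

\begin{proof}[Proof of Lemma~\ref{lem:walks}]
This is the usual Erd\H{o}s--P\'osa argument. Start from the graph, and repeat the following while $|E|>|V|$. Delete vertices of degree at most one and components that are cycles, and suppress vertices of degree two, for as long as possible. This does not decrease $|E|-|V|$, and it leaves a nonempty multigraph of minimum degree at least three.

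A breadth-first search in this multigraph grows exponentially until it has met two non-tree edges, so it meets them within depth $O(\log m)$. These two edges and the t, tree paths to their ends form a connected subgraph with $O(\log m)$ edges and with more edges than vertices. Record this subgraph and delete its edges. This lowers $|E|-|V|$ by $O(\log m)$.

Initially $|E|-|V|\ge m/6$. So we obtain $\Omega(m/\log m)$ edge-disjoint connected subgraphs of the original graph, each with more edges than vertices. Each contains an even cycle, or two edge-disjoint odd cycles joined by a possibly empty path. Alternating the values $\pm1$ on the cycles and $\pm2$ on the path gives the required vector.
\end{proof}

\subsection{One augmentation in an arbitrary graph}\label{sec:augment}

Pieces of a lightest augmenting path need not be lightest themselves. We show that the path can still be assembled from lightest pieces in $O(\log n)$ rounds, in the manner of depth reduction for parse trees \cite{Ruz}.

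\begin{proof}[Proof of Lemma~\ref{lem:augment}]
Let $M$ be the matching. Give its edges weight $0$, and give the other edges distinct powers of two. Distinct matchings with the same vertex set then have distinct weights. For an edge set $U$, let $\partial U$ be its set of vertices of odd degree. If $M\oplus U$ is a matching, its vertex set is $V(M)\oplus\partial U$. Call $U$ \emph{optimal} if $M\oplus U$ is the lightest matching with this vertex set.

The algorithm keeps a table, which initially holds only $\emptyset$. In each round it forms all sets $U=U_1\oplus U_2\oplus Y$, where $U_1$ and $U_2$ are in the table and $Y$ has at most $21$ edges. For each vertex set $X$ with $|X|\le38$, it considers those $U$ for which $\partial U=X$ and $M\oplus U$ is a matching, and it retains the one that gives the lightest matching. A round takes time $O(\log n)$ on polynomially many processors, and an optimal set never leaves the table. We show that an augmenting path enters the table within $O(\log n)$ rounds.

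\emph{Optimal subsets of a path.} Choose uncovered vertices $r,s$ such that $V(M)\cup\{r,s\}$ has a perfect matching. Take the lightest one, remove its edge $vs$, and call the result $N$. Then $P=M\oplus N$ is a path from $r$ to $v$, since undoing an alternating cycle would lower the weight. It suffices to show that $P$ enters the table, because one more round adds $vs$.

Let $K$ be the complete graph on $V(M)\cup\{r\}$, with very large weights on non-edges, and apply Lemma~\ref{lem:critical} to it. The matchings $M$ and $N$ are lightest in $K-r$ and $K-v$. So both consist of tight edges, and both cross each $S\in\cL$ at most once.

Define a graph $\Omega$ whose nodes are the edges of $P$. Join consecutive edges of $P$. Also, whenever $M$ and $N$ cross a set $S\in\cL$ in two different edges, join these two edges. In that case $P$ meets $S$ exactly in the subpath between them. Since $\cL$ is laminar, these chords do not cross, so $\Omega$ is outerplanar.

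For $I\subseteq P$, let $\Nb(I)$ be the set of its neighbors in $\Omega$ outside $I$, and put
\[
U(I)=I\cup(\Nb(I)\cap M).
\]
If an edge of $N$ is in $U(I)$, then so is every edge of $M$ adjacent to it in $\Omega$. Hence $M\oplus U(I)$ is a matching of tight edges that crosses each $S\in\cL$ at most once. By \eqref{eq:slack}, the set $U(I)$ is optimal. Every vertex of $\partial U(I)$ other than $r$ and $v$ is an end of an edge in $\Nb(I)$, so $|\partial U(I)|\le2|\Nb(I)|+2$.

\emph{Balanced decomposition.} Outerplanar graphs have treewidth at most two. So for every node set $Q$, the nodes of $\Omega$ can be partitioned into $A_1,A_2,C$ such that $|C|\le3$, no edge joins $A_1$ to $A_2$, and $|A_j\cap Q|\le2|Q|/3$. We split $I$ into the sets $I_j=I\cap A_j$. Then
\[
\Nb(I_j)\subseteq C\cup(\Nb(I)\cap A_j),\qquad U(I)\oplus U(I_1)\oplus U(I_2)\subseteq C\cup\Nb(I).
\]
Start with $I=P$ and split recursively, taking $Q=I$ and $Q=\Nb(I)$ on alternate levels. If $|\Nb(I)|\le15$, the first kind of split gives neighborhoods of size at most $18$, and the second brings them back to at most $15$. So always $|\partial U(I)|\le38$ and $|C\cup\Nb(I)|\le21$. After $O(\log n)$ levels, all sets are empty. By induction from the leaves, $U(P)=P$ enters the table within $O(\log n)$ rounds.
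\end{proof}

\section{Extensions}\label{sec:ext}

\begin{theorem}
Theorems~\ref{thm:main} and~\ref{thm:relaxed} also hold for graphs embedded in a non-orientable surface with $g$ crosscaps.
\end{theorem}

\begin{proof}
The embedding is given by a rotation at each vertex and a set of \emph{twisted} edges. The free group now has $g$ generators, and $\chi(\Sigma)=1-g$. In Lemma~\ref{lem:few} there is still no disk piece, since a disk attached along a one-sided cycle would form a closed surface. So that proof is unchanged. The only other use of orientability is in the signs of Lemma~\ref{lem:complete}.

As in \cite{Tes,Cim}, multiply the term of each twisted edge in $A(x,Z)$ by $\mathrm i=\sqrt{-1}$. This does not affect Lemma~\ref{lem:sound}. Lemma~\ref{lem:ncrank} still applies, because representing $\Q(\mathrm i)$ by rational $2\times2$ matrices doubles all kernel dimensions.

Choose $\phi$ so that the orientation character factors through it, which needs at most one more factor $\mathbb Z/2\mathbb Z$. The covering surface is then orientable; fix an orientation. Call a lifted vertex \emph{negative} if its rotation disagrees with this orientation. A lifted edge has exactly one negative end if and only if it is twisted. Multiply the rows and columns of the negative vertices by $\mathrm i$. We obtain the real matrix of Lemma~\ref{lem:complete}, except that every edge with a negative end has been reversed.

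We claim that after this reversal, all lifts of an unmarked face have the same clockwise parity. Two lifts either have the same negative corners and the same clockwise direction, or have complementary negative corners and opposite directions. In the first case there is nothing to prove. In the second case, untwisted edges contribute equally to the two parities, and twisted edges contribute oppositely. A facial walk takes an even number of twisted steps, so the claim follows.

Reversing an edge of $T^*$ changes this common parity for both of its faces. So, as before, we can orient the frame in $\NC$ to make all these parities odd. The proof of Lemma~\ref{lem:complete} then applies.
\end{proof}

A drawing in the plane with $k$ crossings yields an embedding of genus at most $k$, by adding a handle at each crossing. So perfect matching is also in $\NC$ for graphs drawn with polylogarithmically many crossings.

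\section{Discussion}

We have not shown that perfect matching is in $\NC$ for all graphs, and this remains the central question. Every graph can be embedded with genus at most its number of edges, and Theorem~\ref{thm:relaxed} applies to any embedding. The whole gap is therefore the term $g\log^2n$ in Theorem~\ref{thm:main}, which comes from performing the last $O(g)$ augmentations one after another. Can a constant fraction of them be performed at once?

Several narrower questions are also left open. Our algorithm needs the embedding as part of its input. For bounded genus an embedding can be computed in logarithmic space \cite{EK}, and for our purposes any embedding of polylogarithmic genus would do. We have not treated minimum weight perfect matchings beyond the genus range that counting already covers. Finally, graphs that exclude a fixed minor may contain vortices, which can have linear genus, so they are not covered by Theorem~\ref{thm:main}.

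\end{document}
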